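\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\T}{\mathcal T}
\newcommand{\one}{\mathbf 1}
\newcommand{\vv}{\mathsf v}
\newcommand{\bc}{\beta_{\mathrm c}}
\newcommand{\dK}{d_{\mathrm K}}
\newcommand{\dW}{d_{\mathrm W}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\lr}{\leftrightarrow}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sech}{sech}

\title{Sharp normal approximation for total magnetization in long-range Ising models, uniformly up to criticality}
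\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a zero-field Ising ferromagnet on $\Z^d$ with summable interaction $J$. Let $W$ be the standardized total spin of a finite set $\Lambda$, let $s^2$ be the variance of that total spin, and let $g=3-\E W^4$. At every inverse temperature $\beta$, the Kolmogorov and $1$-Wasserstein distances to $G\sim\mathcal N(0,1)$ satisfy
\[
\Big|\dK(W,G)-\frac1{\sqrt{2\pi}\,s}\Big|+\Big|\dW(W,G)-\frac1{2s}\Big|
\le C\big(g+e^{-c\T^{-1/3}}\big),
\]
where $\T$ is the normalized tree diagram and $c,C$ depend only on an upper bound for $\beta\|J\|_1$. For fixed $\beta<\bc$ the right-hand side is $O(|\Lambda|^{-1})$, which gives the sharp constants in a theorem of Liu, Shao, Xie and Xu. Under the bubble condition both distances have exact order $s^{-1}+g$, uniformly in $\Lambda$ and in $\beta\le\bc$. This last statement is false for some summable interactions. For the critical nearest-neighbor model in $d\ge5$, the exact rate on a box of side $n$ is $n^{-\min\{d-4,(d+2)/2\}}$. We also prove the Kolmogorov rate $|\Lambda|^{-1/2}$ for a class of plus states that includes all noncritical plus states of the nearest-neighbor model.
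\end{abstract}

\section{Introduction}

This paper concerns the exact size of the error in the normal approximation of the total spin of an Ising ferromagnet. Liu, Shao, Xie and Xu \cite{LSXX} showed that this error is $O(|\Lambda|^{-1/2})$ for every summable interaction and every fixed subcritical temperature. We identify the leading constant and prove estimates whose constants stay bounded at the critical point.

\subsection{Model and notation}

Throughout, $J:\Z^d\to[0,\infty)$ is even, $J(0)=0$, and $\|J\|_1=\sum_xJ(x)<\infty$. For finite $D\subset\Z^d$, the free-boundary measure $\mu^{\mathrm f}_{D,\beta}$ gives $\sigma\in\{-1,+1\}^D$ a weight proportional to
\[
\exp\Big\{\beta\sum_{\{x,y\}\subset D}J(x-y)\sigma_x\sigma_y\Big\}.
\]
Its limit along $B_R=[-R,R]^d\cap\Z^d$ is $\mu^\infty_\beta$. The periodized measure $\mu^{\mathrm{per}}_{L,\beta}$ on $(\Z/L\Z)^d$ has coupling $\beta\sum_{u\in\Z^d}J(x-y+Lu)$ between distinct sites. The susceptibility is $\chi_J(\beta)=\sum_x\mu^\infty_\beta(\sigma_0\sigma_x)$, and $\bc=\sup\{\beta:\chi_J(\beta)<\infty\}$.

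Fix one of these three measures. Let $V$ be its set of sites and let $\Gamma(x,y)=\E\sigma_x\sigma_y$. For a nonempty finite set $\Lambda\subseteq V$, put
\[
S_\Lambda=\sum_{x\in\Lambda}\sigma_x,\qquad s_\Lambda^2=\Var S_\Lambda,\qquad
W_\Lambda=\frac{S_\Lambda-\E S_\Lambda}{s_\Lambda},\qquad
\chi_x=\sum_{y\in\Lambda}\Gamma(x,y)\quad(x\in V).
\]
The kurtosis deficit, the normalized tree diagram and the bubble diagram are
\begin{equation}\label{eq:def}
g_\Lambda=3-\E W_\Lambda^4,\qquad
\T_\Lambda=s_\Lambda^{-4}\sum_{x\in V}\chi_x^4,\qquad
\mathsf B=\sup_{x\in V}\sum_{y\in V}\Gamma(x,y)^2 .
\end{equation}
The last two involve only the two-point function, and may be infinite.

The variable $G$ is standard normal, with distribution function $\Phi$. The distances $\dK$ and $\dW$ are the $L^\infty$ and $L^1$ distances between distribution functions. We write $\asymp$ for equality up to positive constant factors, and $Q_n=\{1,\dots,n\}^d$.

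\subsection{Previous results}

Newman \cite{N80} proved the central limit theorem for $\beta<\bc$. Gaussian behavior at $\bc$ was proved for $d\ge5$ by Aizenman \cite{A82} and Fr\"ohlich \cite{Fr}, and for $d=4$ by Aizenman and Duminil-Copin \cite{ADC}. These critical results estimate moments or Laplace transforms, rather than $\dK$ or $\dW$.

\paragraph{Berry--Esseen bounds.}
The closest result is that of \cite{LSXX}: for every summable $J$ and $\beta<\bc$,
\begin{equation}\label{eq:old}
\dK(W_\Lambda,G)\le C_{\beta,J}|\Lambda|^{-1/2}
\end{equation}
under $\mu^{\mathrm f}_{\Lambda,\beta}$, under $\mu^\infty_\beta$, and on the whole torus. Garoni and Perez \cite{GP} obtained the same order for the subcritical nearest-neighbor model with arbitrary boundary conditions. Both papers show that the order is optimal for fixed $\beta$. Neither gives the leading constant or a bound that is uniform as $\beta\uparrow\bc$. Cumulant methods treat the nearest-neighbor model at very high temperature or in a nonzero field \cite{FMN}.

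The Lee--Yang theorem yields bounds at all temperatures. Michelen and Sahasrabudhe \cite{MS} bound $\dK$ in terms of a zero-free sector. The quantitative fourth moment theorem of Redno\ss{} and Th\"ale \cite{RT} gives $\dK\le Cg_\Lambda^{1/4}$.

\paragraph{1-Wasserstein bounds.}
The analogue of \eqref{eq:old} for $\dW$ is also proved in \cite{LSXX}. It improves the rate $|Q_n|^{-1/(2d+2)}$ of Goldstein and Wiroonsri \cite{GW}.

\subsection{Our contributions}

Theorem~\ref{thm:main} determines the order of both distances, up to a term that is stretched-exponentially small in $1/\T_\Lambda$. It needs no assumption beyond summability, and it contains \eqref{eq:old} with sharp constants.

The natural stronger statement is that both distances have exact order $s_\Lambda^{-1}+g_\Lambda$, uniformly up to $\bc$. We prove this under the bubble condition (Theorem~\ref{thm:bubble}) and for planar nearest-neighbor boxes (Theorem~\ref{thm:box}). We disprove it for general summable $J$ (Proposition~\ref{prop:fail}). We do not settle it for the nearest-neighbor model in dimensions $3$ and $4$. Theorem~\ref{thm:plus} extends \eqref{eq:old} to plus states.

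The proof is by Fourier analysis. The Lee--Yang product controls the characteristic function of $W_\Lambda$ up to frequency $g_\Lambda^{-1/2}$, whereas an error of order $g_\Lambda$ requires frequencies up to $g_\Lambda^{-1}$. We first show that the modulus of the characteristic function can only increase when a positive field is applied. The maximum principle then reduces the problem to a lower bound on the variance in a weak field. That bound follows from a matrix inequality for $\Gamma^{-1}$ and random currents.

Section~\ref{sec:results} contains the statements. Section~\ref{sec:finite} treats arbitrary finite ferromagnets, and Section~\ref{sec:proofs} deduces the theorems.

\section{Main results}\label{sec:results}

\subsection{Summable interactions at arbitrary temperature}

In this subsection the measure is any of $\mu^{\mathrm f}_{D,\beta}$, $\mu^\infty_\beta$ and $\mu^{\mathrm{per}}_{L,\beta}$, and $\Lambda$ is any nonempty finite set of sites.

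\begin{theorem}\label{thm:main}
For every $\kappa<\infty$ there are $c,C,C'>0$, depending only on $\kappa$, such that whenever $\beta\|J\|_1\le\kappa$,
\begin{gather}
\Big|\dK(W_\Lambda,G)-\frac1{\sqrt{2\pi}\,s_\Lambda}\Big|
+\Big|\dW(W_\Lambda,G)-\frac1{2s_\Lambda}\Big|
\le C\Big(g_\Lambda+e^{-c\T_\Lambda^{-1/3}}\Big)\le C'\T_\Lambda,\label{eq:upper}\\
\min\{\dK(W_\Lambda,G),\dW(W_\Lambda,G)\}\ge c\big(s_\Lambda^{-1}+g_\Lambda\big).\label{eq:lower}
\end{gather}
\end{theorem}

\begin{corollary}[Sharp subcritical constants]\label{cor:sub}
If $\beta<\bc$ and $\beta\|J\|_1\le\kappa$, then the left-hand side of \eqref{eq:upper} is at most $C'\chi_J(\beta)^3/s_\Lambda^2\le C'\chi_J(\beta)^3/|\Lambda|$.
\end{corollary}

\begin{theorem}\label{thm:bubble}
If $\beta\|J\|_1\le\kappa$ and $\mathsf B\le b<\infty$, then
\begin{equation}\label{eq:exact}
\dK(W_\Lambda,G)\asymp\dW(W_\Lambda,G)\asymp s_\Lambda^{-1}+g_\Lambda,
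\qquad g_\Lambda\asymp\T_\Lambda,
\end{equation}
with constants depending only on $\kappa$ and $b$. In particular, suppose that the bubble condition $\sum_x\mu^\infty_{\bc}(\sigma_0\sigma_x)^2<\infty$ holds. Then \eqref{eq:exact} holds under $\mu^{\mathrm f}_{D,\beta}$ and $\mu^\infty_\beta$, uniformly in $D$, $\Lambda$ and $0\le\beta\le\bc$.
\end{theorem}

The hypothesis on $\mathsf B$ cannot simply be deleted, and neither can the exponential term in \eqref{eq:upper}.

\begin{proposition}\label{prop:fail}
Let $d=1$ and $J(x)=x^{-2}$ for $x\ne0$. Under $\mu^\infty_\beta$,
\[
\sup_{\beta<\bc}\ \sup_\Lambda\ \frac{\min\{\dK(W_\Lambda,G),\dW(W_\Lambda,G)\}}{s_\Lambda^{-1}+g_\Lambda}=\infty .
\]
\end{proposition}

\subsection{Boxes at and near the critical point}

\begin{theorem}\label{thm:box}
The following estimates hold under $\mu^\infty_\beta$, uniformly in $n\ge1$ and in the stated range of $\beta$.
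\begin{enumerate}
\item[(i)] Suppose that $\bc<\infty$ and $\mu^\infty_{\bc}(\sigma_0\sigma_x)\asymp(1+|x|)^{a-d}$ for some $0<a<d/2$. For $0\le\beta\le\bc$ and $\mathsf X=\min\{n^a,(\bc-\beta)^{-1}\}$,
\[
\dK(W_{Q_n},G)\asymp\dW(W_{Q_n},G)\asymp(n^d\mathsf X)^{-1/2}+\mathsf X^2n^{-d}.
\]
\item[(ii)] Consider the nearest-neighbor model on $\Z^2$. For $\bc/2\le\beta\le\bc$ and $\ell=\min\{n,(\bc-\beta)^{-1}\}$,
\[
\dK(W_{Q_n},G)\asymp\dW(W_{Q_n},G)\asymp s_{Q_n}^{-1}+g_{Q_n}\asymp n^{-1}\ell^{-7/8}+\ell^2n^{-2}.
\]
\end{enumerate}
\end{theorem}

\begin{remark}[High dimensions]
The hypothesis of (i) holds with $a=2$ for the nearest-neighbor model in $d\ge5$ \cite{FSS,DP}. The critical rate is therefore $n^{4-d}$ for $5\le d\le10$ and $n^{-(d+2)/2}$ for $d\ge10$. Among $d\ge5$, the constant in \eqref{eq:old} for boxes under $\mu^\infty_\beta$ can be chosen independent of $\beta<\bc$ exactly when $d\ge8$. Part (i) also applies, with $a=\min\{\alpha,2\}$, to the spread-out interactions with decay $|x|^{-d-\alpha}$, $\alpha\ne2$, studied in \cite{CS}.
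\end{remark}

\subsection{Plus states}

For $h\ge0$, add $h\sum_x\sigma_x$ to the Gibbs exponent, and let $\mu^+_{\beta,h}$ be the infinite-volume limit with plus boundary conditions. Let $\Gamma^+_h(x)$ be the covariance of $\sigma_0$ and $\sigma_x$ under this measure, and put $\chi^+(h)=\sum_x\Gamma^+_h(x)$.

\begin{theorem}\label{thm:plus}
Fix $\beta,h\ge0$ with $\chi^+(h)<\infty$. Assume one of the following:
\[
\text{\rm(a)}\quad \sup_{\eta>0}\frac{\chi^+(h)-\chi^+(h+\eta)}{\eta}<\infty;
\qquad\qquad
\text{\rm(b)}\quad \sum_x|x|^d\,\Gamma^+_h(x)<\infty .
\]
Then $\dK(W_\Lambda,G)\le C_{\beta,h,J}|\Lambda|^{-1/2}$ under $\mu^+_{\beta,h}$, for every nonempty finite $\Lambda$.
\end{theorem}

\begin{remark}
Condition (a) holds for all $J$, $\beta$ and $h>0$. Indeed, $\chi^+$ is then the second derivative of the pressure, which is analytic by the Lee--Yang theorem; see \cite{El}. For the nearest-neighbor model, $\Gamma^+_h$ decays exponentially whenever $(\beta,h)\ne(\bc,0)$; see \cite{DGR} and the references there. Thus (b) covers all these points, including the whole low-temperature phase.
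\end{remark}

\section{Finite-graph normal approximation}\label{sec:finite}

\subsection{Finite-graph Ising model and classical tools}

Let $V$ be finite. Let $K$ be a symmetric matrix with nonnegative entries, zero diagonal and row sums at most $\kappa$. For $z\in\mathbb C^V$, set
\[
Z(z)=\sum_\sigma\exp\Big\{\sum_{\{x,y\}}K_{xy}\sigma_x\sigma_y+\sum_xz_x\sigma_x\Big\},
\]
and write $\av\cdot_z$ for the corresponding average when $Z(z)\ne0$. Semicolons denote joint cumulants. Fix $\Lambda\subseteq V$ with $N=|\Lambda|\ge1$. We use the notation of \eqref{eq:def} at zero field and omit the subscript $\Lambda$. Put
\[
\vv(h)=\av{S;S}_{h\one_\Lambda},\qquad \psi(\xi)=\E e^{i\xi W}.
\]
Unless stated otherwise, constants in this section depend only on $\kappa$.

For nonnegative fields, Griffiths' inequalities say that the averages of products of spins are nonnegative and nondecreasing in the couplings and fields. By the FKG and GHS inequalities, $\av{\sigma_x;\sigma_y}_h$ is nonnegative and nonincreasing in $h$; see \cite{El}. Thus $\vv$ is nonincreasing and $\av{\sigma_x}_{h\one_\Lambda}\le h\chi_x$. Conditioning on the other spins gives
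\begin{equation}\label{eq:site}
1-\av{\sigma_x}_h^2\ge\sech^2(\kappa+h_x).
\end{equation}

The Lee--Yang theorem \cite{LY} says that $Z(z)\ne0$ if $\re z_x>0$ for all $x$. By Hurwitz's theorem and symmetry, all zeros of $\E e^{zS}$ are imaginary. As in \cite{N75}, Hadamard factorization gives $\theta_j>0$ with
\begin{equation}\label{eq:prod}
\E e^{zS}=\prod_j\Big(1+\frac{z^2}{\theta_j^2}\Big),\qquad
\sum_j\theta_j^{-2}=\frac{s^2}2,\qquad \sum_j\theta_j^{-4}=\frac{gs^4}{12}.
\end{equation}

We also use random currents \cite{A82,ADS}. A current $n$ assigns a nonnegative integer to each pair of sites and has weight $w(n)=\prod_eK_e^{n_e}/n_e!$. Its sources are the sites of odd degree. Let $\PP^{xy}$ be the normalized weight on currents with source set $\{x\}\triangle\{y\}$. Two superscripts denote a product measure, under which $\lr$ means connection in $n_1+n_2$. Let $\Gamma_U$ be the zero-field two-point function of the model on $U\subseteq V$, extended by zero outside $U\times U$.

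The \emph{switching lemma} concerns a current $n_1$ on $U$ and a current $n_2$ on $V$, with prescribed sources. It says that the sum of
\[
w(n_1)w(n_2)F(n_1+n_2)\one\{x\lr y\text{ inside }U\}
\]
is unchanged when both source sets are replaced by their symmetric difference with $\{x\}\triangle\{y\}$. We need the following consequences \cite{A82}, where $U_4$ is the fourth joint cumulant of the spins:
\begin{align}
\Gamma(x,y)\,\PP^{xy,\varnothing}(x\lr u)&=\Gamma(x,u)\Gamma(u,y),\label{eq:one}\\
-U_4(x,y,x',y')&=2\Gamma(x,y)\Gamma(x',y')\,\PP^{xy,x'y'}(x\lr x')\label{eq:U4}\\
&\le2\sum_u\Gamma(x,u)\Gamma(y,u)\Gamma(x',u)\Gamma(y',u).\notag
\end{align}
Sum \eqref{eq:U4} over $\Lambda^4$. The terms with $x=y$ contribute $2\sum_{x\in\Lambda}\chi_x^2$. Since $\chi_x\ge1$ on $\Lambda$ and $s^2=\sum_{x\in\Lambda}\chi_x$, this and Cauchy--Schwarz give
\begin{equation}\label{eq:basic}
s^2\ge N,\qquad 2s^{-2}\le g\le2\min\{1,\T\},\qquad N\T\ge1 .
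\end{equation}

\subsection{Magnetization in a complex field}

Ding, Song and Sun \cite{DSS} proved that $\av{\sigma_o}_{h+t}+\av{\sigma_o}_{h-t}\le2\av{\sigma_o}_h$ for $h\ge0$ and real $t$. We show that the inequality reverses for imaginary perturbations. The induction is modeled on theirs: it interpolates between removing the field at one site and pinning that site.

\begin{proposition}[Complex-field inequality]\label{prop:complex}
Let $h\in[0,\infty)^V$, $t\in\R^V$ and $o\in V$. If $Z(h+it)\ne0$, then
\begin{equation}\label{eq:complex}
\re\av{\sigma_o}_{h+it}\ge\av{\sigma_o}_h .
\end{equation}
Consequently, $|Z(h+it)|/Z(h)$ is nondecreasing in each coordinate of $h\in[0,\infty)^V$.
\end{proposition}

\begin{proof}
We use induction on $|V|$ and, for fixed $|V|$, on the number of nonzero coordinates of $h$. If $h=0$, both sides vanish by spin-flip symmetry. Otherwise choose $v$ with $h_v>0$. Put $r=e^{-2h_v}$, and let $h'$ be $h$ with $h_v$ replaced by zero.

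Let $Z_\pm$ be the sum of the complex weights over $\{\sigma_v=\pm1\}$, with the field at $v$ omitted. These are nonzero trigonometric polynomials in $t$. By continuity in $(K,t)$ we may assume that $Z_\pm\ne0$ and that $K_{xy}>0$ for all $x\ne y$. Let $a_\pm$ be the corresponding averages of $\sigma_o$, and let $\rho=Z_-/Z_+$. A superscript $0$ denotes the value at $t=0$. If the field at $v$ is set to $z$, the average of $\sigma_o$ equals
\begin{equation}\label{eq:mob}
A(\zeta)=a_++(a_--a_+)p(\zeta),\qquad p(\zeta)=\frac{\zeta}{1+\zeta},\qquad \zeta=e^{-2z}\rho .
\end{equation}
From now on $\zeta$ corresponds to $z=h_v+it_v$, so $|\zeta|=r|\rho|$.

Pinning $\sigma_v=1$ adds nonnegative fields on $V\setminus\{v\}$. Induction and Griffiths' inequality therefore give
\begin{equation}\label{eq:pin}
\re a_+\ge a_+^0\ge\av{\sigma_o}_{h'}\ge0 .
\end{equation}
This also holds for $o=v$, when $a_+=1$.

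\emph{Case $h'=0$.} Here $|\rho|=1$ and $a_-=-\overline{a_+}$. Hence
\[
\re A(\zeta)=\frac{1-r^2}{|1+\zeta|^2}\re a_+\ge\frac{1-r}{1+r}\,a_+^0=\av{\sigma_o}_h .
\]

\emph{Case $h'\ne0$.} Now $\av{\sigma_v}_{h'}>0$, so $\rho^0<1$. Every $\zeta'$ with $|\zeta'|=|\rho|$ corresponds to a field with real part $h'$, to which the induction hypothesis applies. The average of $\sigma_v$ in that field is $1-2p(\zeta')$. Taking $\zeta'=|\rho|$ gives $|\rho|\le\rho^0<1$. Define
\[
\lambda=\frac{p(r\rho^0)}{p(\rho^0)}=\frac{r(1+\rho^0)}{1+r\rho^0}\in(0,1),
\qquad \omega(\vartheta)=\frac\vartheta\zeta-(1-\vartheta).
\]
We have $|\rho\,\omega(0)|<1$. The identity $\lambda/r=1+(1-\lambda)\rho^0$ gives
\[
|\rho\,\omega(\lambda)|\ge\lambda/r-(1-\lambda)|\rho|\ge1 .
\]
So for some $\vartheta\in(0,\lambda]$ the point $\zeta'=1/\omega(\vartheta)$ has modulus $|\rho|$. Since $1+1/\zeta'=\vartheta(1+1/\zeta)$, we have $p(\zeta)=\vartheta p(\zeta')$. Thus $A(\zeta)=(1-\vartheta)a_++\vartheta A(\zeta')$. By induction and \eqref{eq:pin},
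\[
\re A(\zeta)\ge(1-\vartheta)a_+^0+\vartheta\av{\sigma_o}_{h'}
\ge(1-\lambda)a_+^0+\lambda\av{\sigma_o}_{h'}=\av{\sigma_o}_h .
\]
The last equality is \eqref{eq:mob} at $t=0$. This proves \eqref{eq:complex}.

On $(0,\infty)^V$ we have $Z(h+it)\ne0$, and \eqref{eq:complex} says that $\partial_{h_o}\log(|Z(h+it)|/Z(h))\ge0$. Continuity extends the monotonicity to $[0,\infty)^V$.
\end{proof}

\subsection{The variance in a weak field}

\begin{lemma}[Weakening the couplings]\label{lem:weak}
Let $0\le K'\le K$ entrywise, and let $\Gamma'$ be the zero-field two-point matrix for the couplings $K'$. Then $\Gamma'^{-1}+K'\le\Gamma^{-1}+K$ as quadratic forms. In particular, for $A\subseteq V$,
\begin{equation}\label{eq:weak}
\Big(\sum_{x\in A}\chi_x\Big)^2\le\Big(\sum_{x,y\in A}\Gamma'(x,y)\Big)
\Big(s^2+\sum_{x,y\in V}(K-K')_{xy}\chi_x\chi_y\Big).
\end{equation}
\end{lemma}

\begin{proof}
Fix $u\ne v$ and $a\in\R^V$, and let $X=\sum_xa_x\sigma_x$. Take $h=\eta\one_{\{u\}}$ with $\eta\ge0$. By \eqref{eq:complex}, the function $t\mapsto\re\av{\sigma_v}_{h+ita}$ has a minimum at $t=0$, so $\av{\sigma_v;X;X}_h\le0$. This cumulant vanishes at $\eta=0$. Differentiating there gives $\av{\sigma_u;\sigma_v;X;X}_0\le0$, which also follows from \cite{DSS}. Equivalently,
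\[
\frac{\partial}{\partial K_{uv}}\,a\cdot\Gamma a=\av{\sigma_u\sigma_v;X^2}_0\le2(\Gamma a)_u(\Gamma a)_v .
\]
The matrix $\Gamma$ is positive definite. For a fixed vector $q$, the choice $a=\Gamma^{-1}q$ gives
\[
\frac{\partial}{\partial K_{uv}}\,q\cdot(\Gamma^{-1}+K)q\ge-2q_uq_v+2q_uq_v=0 .
\]
This holds for all ferromagnetic couplings, and integration proves the first claim. For \eqref{eq:weak}, use $(\one_A\cdot\chi)^2\le(\one_A\cdot\Gamma'\one_A)(\chi\cdot\Gamma'^{-1}\chi)$ and $\chi\cdot\Gamma^{-1}\chi=s^2$.
\end{proof}

Call $\tau>0$ \emph{admissible with constant $c_0>0$} if
\begin{equation}\label{eq:adm}
N\tau\ge1\qquad\text{and}\qquad \vv(h)\ge\frac{c_0s^2}{1+h^2s^2\tau}\quad(0\le h\le1).
\end{equation}

\begin{proposition}[Variance lower bound]\label{prop:var}
The number $\T$ is admissible with a constant that depends only on $\kappa$.
\end{proposition}

\begin{proof}
Represent the field $h\one_\Lambda$ by couplings to a ghost site, and put $m_x=\av{\sigma_x}_{h\one_\Lambda}$. As in \cite{ABF,DT}, take two independent sourceless currents on the enlarged graph. Let $U\subseteq V$ be the set of sites that their sum does not connect to the ghost.

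By the switching lemma, $\av{\sigma_x;\sigma_y}_{h\one_\Lambda}$ is the weight of the pairs with sources $\{x\}\triangle\{y\}$ and $\varnothing$ in which $x$ is not connected to the ghost, divided by the weight of all sourceless pairs. Decomposing according to the cluster of the ghost gives
\[
\av{\sigma_x;\sigma_y}_{h\one_\Lambda}=\E\,\Gamma_U(x,y).
\]
The case $x=y$ reads $\PP(x\notin U)=m_x^2$.

Apply \eqref{eq:weak} with $A=\Lambda\cap U$, where $K'$ is obtained by deleting the couplings between $U$ and $V\setminus U$. Take square roots, average over $U$, and use Cauchy--Schwarz. The result is
\[
\Big(\sum_{x\in\Lambda}\chi_x(1-m_x^2)\Big)^2
\le\vv(h)\Big(s^2+2\sum_{x,y}K_{xy}\chi_x\chi_ym_y^2\Big).
\]
For $h\le1$, the left-hand side is at least $s^4\sech^4(\kappa+1)$ by \eqref{eq:site}. On the right, $m_y\le h\chi_y$, and Young's inequality gives $\sum_{x,y}K_{xy}\chi_x\chi_y^3\le\kappa s^4\T$. Together with \eqref{eq:basic}, this proves \eqref{eq:adm}.
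\end{proof}

\subsection{Characteristic function bounds}

The next proof uses the harmonicity of $\log|\E e^{zS}|$, in the spirit of \cite{MS}. The additional input is Proposition~\ref{prop:complex}.

\begin{lemma}[From real to imaginary fields]\label{lem:harm}
Let $I(t)=-\log|\E e^{itS}|$. For $t>0$ and $\lambda\ge1$,
\begin{align}
I(t)&\ge t^2\Big(\frac12\vv(3\lambda t)-\frac{s^2}{\cosh\lambda}\Big),\label{eq:harm}\\
I(t)&\ge\tfrac16e^{-4\kappa}N\sin^2t.\label{eq:crude}
\end{align}
\end{lemma}

\begin{proof}
We may assume $I(t)<\infty$. Let $f(z)=\log\E e^{zS}$ on $\re z>0$, and set $q(h,y)=f(h)-\re f(h+iy)$. Proposition~\ref{prop:complex} gives
\begin{equation}\label{eq:mono}
q(h,\pm t)\le I(t)\qquad(h>0).
\end{equation}
By \eqref{eq:prod}, $f''(z)=2\sum_j(\theta_j^2-z^2)/(\theta_j^2+z^2)^2$. Hence $|f''(z)|\le s^2$ when $\re z^2\ge0$. Both $q$ and $\partial_yq$ vanish at $y=0$, so $q(h,y)\le s^2y^2/2$ for $|y|\le h$.

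Put $H=(\lambda+1)t$ and $\vv_*=\vv(3\lambda t)\le s^2$. On the rectangle $|h-H|\le\lambda t$, $|y|\le t$, consider
\[
F(h,y)=q(h,y)+\frac{\vv_*}2(t^2-y^2)-I(t)-s^2t^2\cos(y/t)\,\frac{\cosh((h-H)/t)}{\cosh\lambda}.
\]
There $t\le h\le3\lambda t$, so $\Delta F=\vv(h)-\vv_*\ge0$. On the horizontal sides, $F\le0$ by \eqref{eq:mono}. On the vertical sides, $F\le s^2t^2(\frac12-\cos1)<0$. The maximum principle gives $F(H,0)\le0$, which is \eqref{eq:harm}.

For \eqref{eq:crude}, write $\E e^{zS}=e^{Nz}P(e^{-2z})$. The polynomial $P$ has degree $N$, and its roots lie on the unit circle. Thus $\log(P(w)/P(0))=\sum_{k\ge1}p_kw^k$ with real coefficients satisfying $|p_k|\le N/k$. Flipping one spin of $\Lambda$ shows that
\[
p_1=\PP(S=N-2)/\PP(S=N)\ge Ne^{-2\kappa}.
\]
Choose $h$ so that $r=e^{-2h}$ equals $e^{-2\kappa}/6$. Since $1-\cos k\vartheta\le k^2(1-\cos\vartheta)$ and $\sum_{k\ge2}kr^k\le3r^2$,
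\[
q(h,t)=\sum_{k\ge1}p_kr^k(1-\cos2kt)\ge N(1-\cos2t)(e^{-2\kappa}r-3r^2).
\]
Now \eqref{eq:crude} follows from \eqref{eq:mono}.
\end{proof}

\begin{proposition}[High frequencies]\label{prop:high}
Let $\tau$ be admissible with constant $c_0$. There is $c=c(\kappa,c_0)>0$ such that
\[
-\log|\psi(\xi)|\ge c\min\Big\{\xi^2,\ \frac1{\tau\log^2(2+\tau\xi^2)}\Big\}\qquad(|\xi|\le\pi s/2).
\]
\end{proposition}

\begin{proof}
Let $\xi>0$, $t=\xi/s$ and $\lambda=A\log(2+\tau\xi^2)$ with $A\ge2$. Then $1+9\lambda^2\tau\xi^2\le9\lambda^2e^{\lambda/2}$ and $\lambda\ge A\log2$. We can therefore fix $A=A(c_0)$ so that, for all $\xi$,
\[
\frac1{\cosh\lambda}\le\frac{c_0}{4(1+9\lambda^2\tau\xi^2)}.
\]
If $3\lambda t\le1$, then \eqref{eq:harm} and \eqref{eq:adm} give $I(t)\ge\frac14c_0\xi^2/(1+9\lambda^2\tau\xi^2)$. If $3\lambda t>1$, then \eqref{eq:crude} and $N\tau\ge1$ give $I(t)\ge cNt^2\ge c/(9\lambda^2\tau)$. Either bound proves the claim.
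\end{proof}

\subsection{Kolmogorov and Wasserstein bounds}

We use Esseen's smoothing inequalities \cite[Section~1.5]{IL}. Let $Y$ be a bounded random variable and let $\mathcal D(\xi)=(\E e^{i\xi Y}-e^{-\xi^2/2})/\xi$. For $M\ge1$, with an absolute constant $C$,
\begin{equation}\label{eq:esseen}
\begin{aligned}
\dK(Y,G)&\le C\big(\|\mathcal D\|_{L^1[-M,M]}+M^{-1}\big),\\
\dW(Y,G)&\le C\big(\|\mathcal D\|_{L^2[-M,M]}+\|\mathcal D'\|_{L^2[-M,M]}+M^{-1}\big).
\end{aligned}
\end{equation}
The first inequality holds for all $M>0$.

\begin{proposition}[Finite-graph bounds]\label{prop:dist}
The bound \eqref{eq:lower} holds with an absolute constant. If $\tau$ is admissible with constant $c_0$, then
\[
\Big|\dK(W,G)-\frac1{\sqrt{2\pi}\,s}\Big|+\Big|\dW(W,G)-\frac1{2s}\Big|
\le C\big(g+e^{-c_1\tau^{-1/3}}\big),
\]
where $c_1,C>0$ depend only on $\kappa$ and $c_0$.
\end{proposition}

\begin{proof}
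Put $\varepsilon=g+e^{-c_1\tau^{-1/3}}$, with $c_1\le1$ to be chosen. We may assume $\varepsilon\le1/10$, because the left-hand side is bounded. By \eqref{eq:basic}, $s^{-2}\le\varepsilon$. Let $Y$ be the sum of $W$ and an independent uniform variable on $[-1/s,1/s]$. Its characteristic function is $\psi(\xi)\,s\sin(\xi/s)/\xi$. We first prove
\begin{equation}\label{eq:Y}
\dK(Y,G)+\dW(Y,G)\le C\varepsilon
\end{equation}
by applying \eqref{eq:esseen} with $M=1/\varepsilon$.

\emph{Low frequencies.} For complex $w$ we have $|(1-w)e^w-1|\le\int_0^{|w|}re^r\,dr\le e^{|w|^2}-1$. Therefore \eqref{eq:prod} gives
\[
|\psi(z)e^{z^2/2}-1|\le e^{g|z|^4/12}-1\qquad(z\in\mathbb C).
\]
Within distance $1$ of the interval $[-\varepsilon^{-1/4},\varepsilon^{-1/4}]$, the entire function $\mathcal D$ thus satisfies $|\mathcal D(z)|\le C\varepsilon(1+|z|)^3e^{-(\re z)^2/2}$. By Cauchy's estimate, $|\mathcal D|+|\mathcal D'|\le C\varepsilon e^{-\xi^2/4}$ on that interval.

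\emph{High frequencies.} Let $[\xi]$ be the distance from $\xi$ to $\pi s\Z$. Since $S\in N+2\Z$, we have $|\psi(\xi)|=|\psi([\xi])|$. Put $L=\log(1/\varepsilon)$, so that $\tau\le c_1^3/L^3\le1$. For $|\xi|\le M+1$ we have $\log(2+\tau[\xi]^2)\le3L$. Proposition~\ref{prop:high} then gives
\[
-\log|\psi(\xi)|\ge c\min\{[\xi]^2,L/(9c_1^3)\}.
\]
Fix $c_1$ so small that this implies $|\psi(\xi)|\le e^{-c[\xi]^2}+\varepsilon^4$.

As $|\psi|\le1$ and $|\psi''|\le1$, Taylor's formula gives $|\psi'(\xi)|\le2\sup_{|\xi'-\xi|\le1}|\psi(\xi')|^{1/2}$. The function $s\sin(\xi/s)/\xi^2$ has modulus at most $[\xi]/\xi^2$, and its derivative has modulus at most $3/\xi^2$. Consequently,
\[
|\mathcal D(\xi)|+|\mathcal D'(\xi)|\le\frac{Ce^{-c[\xi]^2}}{\xi^2}+\frac{C\varepsilon^2}{|\xi|}
\qquad(\varepsilon^{-1/4}\le|\xi|\le M).
\]
We estimate the $L^1$ and $L^2$ norms on this range. The second term contributes $O(\varepsilon^2L)$. The first contributes $O(\varepsilon)$ from $|\xi|\le\pi s/2$, where $[\xi]=|\xi|$. It contributes $O((sk)^{-2})$ from the period centered at $\pi sk$, for each $k\ne0$. The total is $O(\varepsilon)$, and \eqref{eq:Y} follows.

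\emph{The lattice term.} Let $F$ and $F_Y$ be the distribution functions of $W$ and $Y$. The lattice $(N+2\Z)/s$ divides $\R$ into half-open cells of length $2/s$. On each cell, $F$ is constant and equals the value of $F_Y$ at the midpoint. Let $\Phi_*$ be the step function obtained from $\Phi$ in the same way. Then $\|F-\Phi_*\|_\infty\le\dK(Y,G)$.

Let $\widetilde\Phi$ interpolate $\Phi$ linearly between the midpoints, so that $\|\widetilde\Phi-\Phi\|_1\le Cs^{-2}$. The function $F_Y-\widetilde\Phi$ is linear between consecutive midpoints. For a linear function on an interval, the endpoint values are bounded by a constant times the mean absolute value. Hence
\[
\|F-\Phi_*\|_1\le C\|F_Y-\widetilde\Phi\|_1\le C\dW(Y,G)+Cs^{-2}.
\]
Taylor expansion at the midpoints gives
\[
\|\Phi_*-\Phi\|_\infty=\frac1{\sqrt{2\pi}\,s}+O(s^{-2}),\qquad
\|\Phi_*-\Phi\|_1=\frac1{2s}+O(s^{-2}).
\]
With \eqref{eq:Y} and the triangle inequality, this proves the upper bound.

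\emph{The lower bound.} The function $F$ is constant on the cell containing $0$, so $\dK(W,G)\ge c/s$. Also $\dW(W,G)\ge\E\operatorname{dist}(G,(N+2\Z)/s)\ge c/s$.

Next, \eqref{eq:prod} gives $\psi(\xi)\le\exp(-\xi^2/2-g\xi^4/24)$ for $|\xi|\le1$. Fix a smooth probability density $k$ supported in $[-1,1]$, and let $\varphi(x)=\int k(\xi)\cos(\xi x)\,d\xi$. Since $g\le2$, we get $\E\varphi(G)-\E\varphi(W)\ge cg$. This difference is at most $\|\varphi'\|_1\dK(W,G)$ and at most $\|\varphi'\|_\infty\dW(W,G)$. Both norms are finite, which proves \eqref{eq:lower}.
\end{proof}

\subsection{The fourth cumulant and the bubble diagram}

For translation-invariant systems, lower bounds on the fourth cumulant in terms of the bubble go back to \cite{AF}. We need one that requires no symmetry.

\begin{proposition}[Reverse tree bound]\label{prop:rev}
On every finite graph, $\T\le2\mathsf B(1+\kappa\mathsf B)^4g$.
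\end{proposition}

\begin{proof}
By continuity, assume that all couplings between distinct sites are positive. Give the triple $(x,y,n)$, with $x,y\in\Lambda$, the mass $\Gamma(x,y)\PP^{xy}(n)$, and call this finite measure $\mathsf Q$. Let $\mathcal C$ be the cluster of $x$ in $n$, and put $b_u=\mathsf Q(u\in\mathcal C)$. By \eqref{eq:U4} and Cauchy--Schwarz applied to $|\mathcal C\cap\mathcal C'|$,
\begin{equation}\label{eq:second}
gs^4\ge2\,(\mathsf Q\otimes\mathsf Q)(\mathcal C\cap\mathcal C'\ne\varnothing)
\ge\frac{2\big(\sum_ub_u^2\big)^2}{\sum_{u,v}\mathsf Q(u,v\in\mathcal C)^2}.
\end{equation}

\emph{The denominator.} We recall the argument of \cite[Appendix~A]{ADC}. Adding a sourceless current and switching gives
\[
\Gamma(x,y)\PP^{xy}(u,v\in\mathcal C)\le\Gamma(x,u)\Gamma(u,y)\PP^{xu,uy}(u\lr v).
\]
Under $\PP^{\varnothing,\varnothing}$, let $U$ be the complement of the cluster of $v$. The ratios $\alpha=\Gamma_U(x,u)/\Gamma(x,u)$ and $\alpha'=\Gamma_U(u,y)/\Gamma(u,y)$ lie in $[0,1]$. Decomposing according to $U$ gives
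\[
\PP^{xu,uy}(u\lr v)=\E(1-\alpha\alpha')\le\E(1-\alpha)+\E(1-\alpha')
=\PP^{xu,\varnothing}(u\lr v)+\PP^{uy,\varnothing}(u\lr v).
\]
Use \eqref{eq:one} and sum over $x,y\in\Lambda$ to obtain $\mathsf Q(u,v\in\mathcal C)\le2\chi_u\Gamma(u,v)\chi_v$. The denominator in \eqref{eq:second} is therefore at most $4\mathsf B\sum_u\chi_u^4$.

\emph{The numerator.} By \eqref{eq:one}, $\chi_u^2$ is the mass of $\{x\lr u\}$ when an independent sourceless current $n_2$ is added to $n$. Condition on $\mathcal C$, and suppose that $u\in U:=V\setminus\mathcal C$. Then $n$ vanishes between $\mathcal C$ and $U$, and its restriction to $U$ is a sourceless random current.

If $x\lr u$, there are $v\in\mathcal C$ and $v'\in U$ such that $n_2(vv')\ge1$ and $u\lr v'$ inside $U$. Bound the indicator of the first event by $n_2(vv')$, and decrease $n_2(vv')$ by one. This produces a factor $K_{vv'}$ and the sources $v,v'$, and it does not affect connections inside $U$. Switching $u,v'$ inside $U$ now bounds the conditional probability for this pair by $K_{vv'}\Gamma_U(u,v')\Gamma(u,v)$. Hence
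\[
\chi_u^2\le b_u+\sum_vb_v\sum_{v'}K_{vv'}\Gamma(u,v)\Gamma(u,v').
\]
The matrix acting on $b$ has all row and column sums at most $1+\kappa\mathsf B$. Schur's test gives $\sum_u\chi_u^4\le(1+\kappa\mathsf B)^2\sum_ub_u^2$. Substituting both estimates in \eqref{eq:second} completes the proof.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

\subsection{Summable interactions}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:bubble}]
The free-boundary and periodized couplings have row sums at most $\beta\|J\|_1$. For these measures, Theorem~\ref{thm:main} follows from Propositions~\ref{prop:var} and~\ref{prop:dist}. The last inequality in \eqref{eq:upper} uses \eqref{eq:basic} and $e^{-c\T^{-1/3}}\le C\T$. Theorem~\ref{thm:bubble} then follows from Proposition~\ref{prop:rev} and \eqref{eq:basic}.

For $\mu^\infty_\beta$, fix $\Lambda$, take $D=B_R$, and let $R\to\infty$. The laws of $S_\Lambda$ converge on a fixed finite set, and $s_\Lambda\ge1$. Hence $s_\Lambda$, $g_\Lambda$ and both distances converge. By Griffiths' inequality the two-point functions increase to their limits. So $\T_\Lambda$ converges by monotone convergence, and each finite-volume bubble is at most the infinite-volume bubble. All the estimates pass to the limit.
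\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sub}]
The row sums of $\Gamma$ are at most $\chi_J(\beta)$. This follows from Griffiths' inequality for the free measures, and from the torus-to-lattice comparison in \cite[Section~4.2]{LSXX} for the torus. Hence $\chi_x\le\chi_J(\beta)$ and $\sum_x\chi_x^2=\one_\Lambda\cdot\Gamma^2\one_\Lambda\le\chi_J(\beta)s_\Lambda^2$. It follows that
\begin{equation}\label{eq:Tsub}
\sum_x\chi_x^4\le\chi_J(\beta)^3s_\Lambda^2 ,
\end{equation}
and we conclude by \eqref{eq:upper}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:fail}]
For this interaction $\bc$ is finite and is also the threshold for spontaneous magnetization, and the spontaneous magnetization $m_*$ at $\bc$ is positive \cite{ABF,ACCN}. Every translation-invariant Gibbs measure is a mixture of the plus and minus states \cite{Ra}. By symmetry, $\mu^\infty_{\bc}$ is their equal mixture. By the ergodic theorem, $S_{Q_n}/n$ converges in law under $\mu^\infty_{\bc}$ to $m_*$ times a uniform sign. Moreover, $\mu^\infty_\beta\to\mu^\infty_{\bc}$ as $\beta\uparrow\bc$, because free correlations increase in both $\beta$ and the volume.

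Fix $k$, and let $\Lambda$ be a union of $k$ translates of $Q_n$. For $\beta<\bc$ the Gibbs measure is unique and hence mixing. Let the distances between the translates tend to infinity, then let $\beta\uparrow\bc$, and finally let $n\to\infty$. Along a diagonal sequence, the bounded variables $S_\Lambda/n$ converge in law to $m_*$ times a sum of $k$ independent uniform signs. Thus $s_\Lambda\to\infty$ and $g_\Lambda\to2/k$. Both distances have lower limit at least $ck^{-1/2}$, by \eqref{eq:lower} for $k$ independent spins. The supremum is therefore at least $c\sqrt k/2$ for every $k$.
\end{proof}

\subsection{Boxes}

\begin{proof}[Proof of Theorem~\ref{thm:box}(i)]
Since $2(d-a)>d$, the bubble condition holds. It implies $\chi_J(\beta)\le C/(\bc-\beta)$ \cite{A82,AG}. Let $\bar s$ and $\bar\chi_x$ be the values of $s$ and $\chi_x$ for $\Lambda=Q_n$ at $\bc$. The hypothesis gives
\[
\bar s^2\asymp n^{d+a},\qquad \bar\chi_x\le Cn^a(1+|x|/n)^{a-d},\qquad
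\sum_x\bar\chi_x^p\le Cn^{d+pa}\quad(p=2,4).
\]
Monotonicity in $\beta$ and \eqref{eq:Tsub} yield $s^2\le Cn^d\mathsf X$ and $\sum_x\chi_x^4\le Cn^d\mathsf X^4$.

For the lower bounds, apply \eqref{eq:weak} in $B_R$ with $K=\bc J$, $K'=\beta J$ and $A=Q_n$, and let $R\to\infty$. This gives
\[
s^2\ge\frac{\bar s^4}{\bar s^2+(\bc-\beta)\|J\|_1\sum_x\bar\chi_x^2}
\ge\frac{cn^{d+a}}{1+(\bc-\beta)n^a}\ge\frac c2\,n^d\mathsf X .
\]
Jensen's inequality gives $\sum_x\chi_x^4\ge s^8n^{-3d}$. Hence $s^2\asymp n^d\mathsf X$ and $\T\asymp\mathsf X^2n^{-d}$. Now apply Theorem~\ref{thm:bubble}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:box}(ii)]
We use two known planar estimates. First, for $\bc/2\le\beta\le\bc$ and $x\ne0$,
\[
c|x|^{-1/4}e^{-C(\bc-\beta)|x|}\le\Gamma(0,x)\le C|x|^{-1/4}e^{-c(\bc-\beta)|x|};
\]
see \cite{MW,DM}. Second, the magnetization at $\bc$ in a uniform field $h$ is at most $Ch^{1/15}$ \cite{CGN}. We work in $B_R$, with $R$ so large that the lower bound holds for pairs in $Q_n$ with $c$ halved. The upper bounds hold there by Griffiths' inequality. At the end we let $R\to\infty$.

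Put $\tau=\ell^2/n^2$ and $h_0=\ell^{-15/8}$. Then $s^2\asymp n^2\ell^{7/4}$ and $s^2\tau\asymp h_0^{-2}$. As in Fisher's argument \cite{Fi}, Griffiths' inequality gives
\[
\av{\sigma_x;\sigma_y}_{h\one_{Q_n}}\ge\max\{0,\Gamma(x,y)-Ch^{2/15}\}.
\]
Sum over $|x-y|\le c\min\{\ell,h^{-8/15}\}$ with $c$ small, and use \eqref{eq:site} on the diagonal. For $0<h\le1$ we obtain $\vv(h)\ge cs^2\min\{1,(h_0/h)^{14/15}\}$. Thus $\tau$ is admissible with an absolute constant. By Proposition~\ref{prop:dist}, it remains to show that $g\asymp\tau$.

By \eqref{eq:prod},
\[
s^2h-\frac{gs^4h^3}6\le\sum_j\frac{2h}{\theta_j^2+h^2}=\av S_{h\one_{Q_n}}\le Cn^2h^{1/15}.
\]
For $h=Ah_0$ with $A$ a large constant, the right-hand side is at most $s^2h/2$. Hence $g\ge3/(s^2h^2)\ge c\tau$.

Conversely, label each quadruple so that $x,y$ is a pair at maximal distance. By \eqref{eq:U4}, $|U_4|\le2\Gamma(x,y)\Gamma(x',y')$. The sum of $\Gamma(x',y')$ over the possible $x',y'$ is at most $C(1+|x-y|)^{15/4}$. Summing over $x,y\in Q_n$ gives $gs^4\le Cn^2\ell^{11/2}$, that is, $g\le C\tau$.
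\end{proof}

\subsection{Plus states}

\begin{proof}[Proof of Theorem~\ref{thm:plus}]
Plus boundary conditions act as a nonnegative field. So the correlation inequalities and Proposition~\ref{prop:complex} hold in finite volume, and they pass to $\mu^+_{\beta,h}$. The Lee--Yang property passes to the limit by Hurwitz's theorem. By FKG and \eqref{eq:site}, $s^2\ge cN$, where $N=|\Lambda|$.

\emph{The tilted variance.} Let $\vv(\eta)$ be the variance of $S$ after tilting by $e^{\eta S}$. We claim that
\begin{equation}\label{eq:lip}
\vv(\eta)\ge s^2-AN\eta\qquad(\eta\ge0),
\end{equation}
with $A>0$ independent of $\Lambda$. Under (a), this follows from GHS, which gives
\[
s^2-\vv(\eta)\le\sum_{x,y\in\Lambda}(\Gamma^+_h-\Gamma^+_{h+\eta})(x-y)\le N\big(\chi^+(h)-\chi^+(h+\eta)\big).
\]
Under (b), let $m_x$ be the tilted means. The functions $2\sigma_y+2\sigma_z\pm(\sigma_y-m_y)(\sigma_z-m_z)$ are increasing. By FKG and GHS, the tilted cumulants satisfy
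\[
|\av{\sigma_x;\sigma_y;\sigma_z}|\le2\Gamma^+_h(x-y)+2\Gamma^+_h(x-z).
\]
Label each triple so that $y,z$ is a closest pair, and sum. This gives $|\vv'(\eta)|\le CN\sum_x(1+|x|)^d\Gamma^+_h(x)$, and \eqref{eq:lip} follows.

\emph{An integral representation.} Put $\gamma=AN/s^3$ and $f(z)=\log\E e^{zW}$ for $\re z>0$. By \eqref{eq:complex}, $\re f'(z)\ge f'(\re z)\ge0$. On $(0,\infty)$ the function $f'$ is real and bounded, and $f'(\eta)/\eta\to1$ as $\eta\downarrow0$. The Herglotz representation theorem therefore gives a probability measure $\nu$ on $(0,\infty)$ such that
\[
f'(z)=\int\frac{z\theta^2}{z^2+\theta^2}\,\nu(d\theta).
\]
By \eqref{eq:lip}, $f''(\eta)\ge1-\gamma\eta$. Consequently,
\begin{equation}\label{eq:nu}
\int\min\{1,\eta^2/\theta^2\}\,\nu(d\theta)\le2\big(1-f'(\eta)/\eta\big)\le\gamma\eta\qquad(\eta>0).
\end{equation}

\emph{Smoothing.} Write
\[
\mathcal R(z)=f(z)-\frac{z^2}2=\frac12\int\theta^2k(z^2/\theta^2)\,\nu(d\theta),\qquad k(w)=\log(1+w)-w .
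\]
For $w\notin(-\infty,0]$,
\[
\re k(w)\le C\min\{|w|,|w|^2\},\qquad
|k(w)|\le C\min\{|w|,|w|^2\}+\one_{\{1/2\le|w|\le2\}}\big|\log\big||w|-1\big|\big| .
\]
The logarithmic singularity is integrable. So \eqref{eq:nu} gives, for $M>0$ and uniformly in $\pi/3\le\vartheta<\pi/2$,
\[
\re\mathcal R(re^{i\vartheta})\le C\gamma r^3,\qquad
\int_M^{2M}|\mathcal R(re^{i\vartheta})|\,dr\le C\gamma M^4 .
\]
For $z=re^{i\vartheta}$ with $r\le c/\gamma$, the first bound yields $|\E e^{zW}-e^{z^2/2}|\le|\mathcal R(z)|e^{-r^2/8}$. Summing the second bound over dyadic intervals gives
\[
\int_0^{c/\gamma}\big|\E e^{zW}-e^{z^2/2}\big|\,\frac{dr}r\le C\gamma .
\]
By Fatou's lemma the same estimate holds for $\vartheta=\pi/2$. The first inequality in \eqref{eq:esseen} now gives $\dK(W,G)\le C\gamma\le C_{\beta,h,J}N^{-1/2}$.
\end{proof}

\end{document}
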